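\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\br}{\boldsymbol r}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\centerline{\LARGE Uniform Approximation for Multiple Diffraction}
\vspace{0.3cm}
\centerline{\LARGE in Billiard Systems with a Flux Line}
\vspace{1.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vspace{0.5cm}

A closed orbit in a billiard with a flux line can be scattered on the flux
line many times. If the scattering angles are small, it contributes to the
density of states as strongly as a periodic orbit. We derive the
contribution of an isolated orbit with an arbitrary number of scatterings.
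It is given by a multiple Fresnel function of the scattering angles and the
stability matrices, and it holds for all angles and for orbits with or
without conjugate points. For the boundary integrals that define these
contributions we prove an error bound that is uniform in the angles and in
the position of the flux line. For an unstable orbit near the flux line,
all repetitions and all scatterings are summed into a Fredholm determinant.

\vspace{1cm}

\noindent PACS numbers: \\
\noindent 03.65.Sq ~ Semiclassical theories and applications. \\
\noindent 05.45.Mt ~ Quantum chaos; semiclassical methods.

\newpage

\section{Introduction}

An Aharonov--Bohm flux line \cite{AB59} changes the quantum spectrum of a
billiard without deflecting the classical trajectories, which has made it a
standard tool for breaking time-reversal symmetry \cite{BR86}. It enters
the trace formula in two ways. Periodic orbits \cite{Gut71} acquire a phase
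that counts their windings around it, and there are additional orbits that
are scattered on it. In the geometrical theory of diffraction (GTD)
\cite{Kel62,VWR94,PS95} every scattering reduces the amplitude by a factor
of order $k^{-1/2}$, where $k$ is the wave number. The diffraction
coefficient has a pole in the forward direction, and there the theory fails.

For orbits with one scattering this failure was removed by Sieber
\cite{Sie99}, who obtained a uniform approximation in terms of a Fresnel
function, following similar work on corners \cite{SPS97}. Multiple
scattering was left open, and it is not a small correction. If a periodic
orbit passes the flux line at a distance of order $k^{-1/2}$, its $q$-th
repetition can be scattered at any subset of the $q$ passages, and all
$2^q$ possibilities contribute in the same order.

Several aspects of multiple diffraction have been treated since.
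Bogomolny, Pavloff and Schmit \cite{BPS00} used a Kirchhoff approximation
for repeated forward diffraction in polygons and in a rectangle with a flux
line, where the walls are straight. Yang \cite{Yan22} determined the
singularities of the wave trace for several flux lines in a plane, under an
assumption that excludes forward scattering. Forward diffraction on flat
surfaces with cone points was analysed, for a fixed geometry, in
\cite{Hil05,FHH18}. Multiple Fresnel integrals are also known from paraxial
propagation over a row of knife edges \cite{Vog82}. Their real counterparts
for positive definite quadratic forms are the generalised error functions
of \cite{ABMP18,Naz18}. To our knowledge there is no trace formula for
curved billiards that is uniform in an arbitrary number of scattering angles.

We derive such a formula here. The main difficulty is that $2^n$ stationary
points can approach each other in all possible combinations, while the
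phase is neither quadratic nor, if there are conjugate points, convex. We
resolve it by an exact algebraic identity that divides the diffraction
integral into one term for each orbit. Every term can then be approximated
with the classical data of its own orbit. The error relative to the
envelope of the term is $O(k^{-1/2})$ for all angles, and it decreases to
$O(k^{-1})$ when all angles are away from the forward direction. As in
\cite{Sie99,SPS97}, the contribution of an orbit is defined by the boundary
integral method, and the error bound is proved for these integrals.

Section 2 gives a representation of the Green function that is valid to all
orders near the forward direction. Section 3 contains the decomposition of
the diffraction integrals and the estimates. In section 4 we obtain the
contributions to the density of states, and in section 5 we sum them over
the repetitions of an unstable orbit. Section 6 contains the conclusions.

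\section{The Green function of a flux line}

We set $\hbar=2M=1$ and $E=k^2$, and place the flux line in the origin. Its
strength in units of the flux quantum is $\alpha$, with $0<\alpha<1$, and
the wave functions are regular at the origin. The free Green function is
\begin{equation}
G_0(\rho)=-\frac i4H_0^{(1)}(k\rho)
\sim\frac{e^{ik\rho-3\pi i/4}}{\sqrt{8\pi k\rho}} \; .
\end{equation}
A smooth function will be called a \emph{regular amplitude} if it has an
asymptotic expansion in the powers $k^0,k^{-1},\dots$ that may be
differentiated. We use the method of stationary phase in the following form
\cite[Sec.~7.7]{Hor}. If the phase has a single non-degenerate stationary
point in $d$ variables and depends smoothly on parameters, then an integral
with a regular amplitude equals $k^{-d/2}$ times the exponential at this
point times a regular amplitude.

Let $\br_0$ and $\br$ have polar coordinates $(r_0,\phi_0)$ and $(r,\phi)$,
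with $r$ and $r_0$ bounded away from zero. We write $\rho=|\br-\br_0|$ and
$\Delta=\phi-\phi_0$ with $|\Delta|<\pi$. The path from $\br_0$ via the
origin to $\br$ is deflected to the left by the scattering angle $\theta$,
where $\Delta=\theta-\pi\sign\theta$. The Green function has the well-known
exact representation (see e.g.\ \cite{OI85})
\begin{equation}\label{exact}
G_\alpha(\br,\br_0)=e^{i\alpha\Delta}G_0(\rho)
-\frac{\sin\pi\alpha}{\pi}\int_{-\infty}^\infty\!dt\;
\frac{e^{\alpha t}\,G_0(R)}{1-e^{t-i\theta}} \; ,\qquad
R^2=r^2+r_0^2+2rr_0\cosh t \; .
\end{equation}
It follows by inserting Schl\"afli's integral for $I_{|m-\alpha|}$ into the
partial wave series of the heat kernel, summing two geometric series, and
taking the Laplace transform. If $\theta$ is bounded away from zero, the
second term is $k^{-1}e^{ik(r+r_0)}$ times a regular amplitude, and
\begin{equation}\label{gtd}
G_d=G_0(r)\,{\cal D}(\theta)\,G_0(r_0)\,[1+O(k^{-1})] \; ,\qquad
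{\cal D}(\theta)=-\frac{4i\sin\pi\alpha\;e^{i\theta/2}}{p} \; ,\qquad
p=2\sin\frac\theta2 \; .
\end{equation}

For small $\theta$ we subtract the pole, as in van der Waerden's method
\cite{vdW51}. Let
\begin{equation}
c=\frac{r+r_0+\rho}{4rr_0} \; ,\qquad v=\frac{p}{2\sqrt c} \; ,\qquad
u=2\sinh\frac t2\,\sqrt{\frac{rr_0}{R+r+r_0}} \; .
\end{equation}
Then $R=r+r_0+u^2$ and $v^2=r+r_0-\rho$. The pole at $t=i\theta$ lies at
$u=iv$, where $R=\rho$. With $\Gamma(R)=\sqrt k\,e^{-ikR}G_0(R)$ we have
\[
\frac{e^{\alpha t}\,\Gamma(R)}{1-e^{t-i\theta}}\,\frac{dt}{du}
=-\frac{e^{i\alpha\theta}\,\Gamma(\rho)}{u-iv}+\tilde\Gamma(u) \; .
\]
The left side is meromorphic near $u=0$ and has only this pole there. Hence
$\tilde\Gamma$ is a regular amplitude in $u$, $\br$ and $\br_0$, also at
$\theta=0$, and its integral is evaluated by stationary phase. For the pole
term we use
\[
\int_{-\infty}^\infty\!du\;\frac{e^{iku^2}}{u-iv}
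=i\pi\sign(v)\,e^{-ikv^2}\erfc\big(e^{-i\pi/4}\sqrt k\,|v|\big) \; .
\]
Adding the first term of (\ref{exact}) gives, with a regular amplitude $a_1$,
\begin{equation}\label{erfform}
G_\alpha=e^{i\alpha\theta}G_0(\rho)
\Big[\cos\pi\alpha-i\sin\pi\alpha\,\erf\big(e^{-i\pi/4}\sqrt k\,v\big)\Big]
-\frac{2\sin\pi\alpha}{k}\,a_1\,e^{ik(r+r_0)} \; .
\end{equation}

Both terms can be written as one integral. We define
\begin{equation}
\psi(y)=r+r_0+py+cy^2=\rho+c\Big(y+\frac p{2c}\Big)^2 \; ,\qquad
f(y)=e^{i\pi\alpha\sign y} \; .
\end{equation}
The square bracket in (\ref{erfform}) equals
$\sqrt{kc/i\pi}\int dy\,e^{ik(\psi-\rho)}f$, and an integration by parts gives
$\int dy\,\psi'e^{ik\psi}f=-2k^{-1}\sin\pi\alpha\,e^{ik(r+r_0)}$. Therefore
\begin{equation}\label{rep}
G_\alpha(\br,\br_0)=\int\!dy\;a(y)\,e^{ik\psi(y)}f(y) \; ,\qquad
a(y)=e^{i\alpha\theta}\,\Gamma(\rho)\sqrt{\frac{c}{i\pi}}+a_1\psi'(y) \; .
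\end{equation}
The amplitude $a$ is regular. For small $\theta$ it can be cut off outside
a small interval around $y=0$, with an error $O(k^{-\infty})$. Equation
(\ref{rep}) has the form of the Kirchhoff approximation of \cite{BPS00},
but it is correct to all orders. The variable $y$ plays the role of a
displacement of the path to the right of the flux line.

For $\theta\ne0$ the stationary point $y=-p/2c$ reproduces the first term
of (\ref{exact}). The step at $y=0$ contributes
$-2\sin\pi\alpha\,a(0)e^{ik(r+r_0)}/(kp)$ in leading order. Comparison with
(\ref{gtd}) shows that
\begin{equation}\label{azero}
a(0)\,e^{ik(r+r_0)}=2ik\,e^{i\theta/2}\,G_0(r)\,G_0(r_0)\,[1+O(k^{-1})] \; .
\end{equation}
Since $a$ is regular, this holds uniformly up to and including $\theta=0$.

\section{Multiple Fresnel integrals}

When (\ref{rep}) is used $n$ times one meets integrals of
$e^{iS(y)}f(y_1)\cdots f(y_n)$, which we now analyse. Integrals over
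$\mathbb R^n$ are understood as limits with a smooth cutoff. We write $|y|$
for the maximum norm and $\jb t=1+|t|$.

Let ${\cal U}$ be a compact convex set of real symmetric $n\times n$
matrices whose principal minors are all non-zero. The matrices need not be
definite. We call a real function $S$ \emph{admissible} if
$S''(y)\in{\cal U}$ for all $y$ and its higher derivatives are bounded. The
constants below depend on $S$ only through ${\cal U}$ and these bounds.

By convexity, $\nabla S(y)-\nabla S(\tilde y)=\bar H(y-\tilde y)$ with some
$\bar H\in{\cal U}$, and the principal blocks of $\bar H$ have bounded
inverses. For each $I\subset\{1,\dots,n\}$, the function $S$ therefore has
exactly one stationary point $y^I$ on the subspace $\{y_j=0,\ j\in I\}$, and
\begin{equation}\label{lip}
|y^{I'}-y^I|\le C_0\max_{j\in I'\setminus I}|y^I_j|
\qquad\text{for } I\subset I' \; ,
\end{equation}
with a constant $C_0\ge1$. For $j\notin I$ we put $\sigma^I_j=\sign y^I_j$,
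choosing either sign if $y^I_j=0$.

Every function of the signs $\sigma_j=\sign y_j$ is a polynomial
$P(\sigma)$ of degree at most one in each variable. With each stationary
point we associate the linear functional
\begin{equation}
\ell_I(P)=(\partial_IP)(\sigma^I) \; ,\qquad
\partial_I=\prod_{j\in I}\frac{\partial}{\partial\sigma_j} \; .
\end{equation}
On the monomial $\prod_{j\in J}\sigma_j$ it vanishes unless $I\subset J$,
and it equals one for $I=J$. So there is a unique basis of polynomials
$w_J$ with $\ell_I(w_J)=\delta_{IJ}$. It is computed from the recursion
\begin{equation}\label{rec}
w_\emptyset=1 \; ,\qquad
w_J(\sigma)=\prod_{j\in J}\sigma_j
-\sum_{I\subset J,\ I\ne J}w_I(\sigma)\prod_{j\in J\setminus I}\sigma^I_j \; ,
\end{equation}
which shows that $w_J$ contains only the variables $\sigma_j$ with
$j\in J$. Expanding the product of the factors
$f=\cos\pi\alpha+i\sigma_j\sin\pi\alpha$ in this basis, we obtain the exact
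identity
\begin{equation}\label{decomp}
\prod_{j=1}^nf(y_j)=\sum_J\,(i\sin\pi\alpha)^{|J|}
\prod_{j\notin J}e^{i\pi\alpha\sigma^J_j}\;\,w_J(\sign y) \; .
\end{equation}
We will see that the term $J$ is the contribution of the point $y^J$ alone.
In this term the variables outside $J$ have no steps and can be removed by
ordinary stationary phase. It is thus sufficient to study
$w=w_{\{1,\dots,n\}}$, which belongs to the point $y=0$. We put
$x=\nabla S(0)$.

The polynomial $w$ has the following vanishing property.
\begin{quote}
(V) Let $I$ and $Z$ be disjoint, with $I\cup Z\ne\{1,\dots,n\}$. Suppose
that $\sigma_j^{I'}=\sigma^I_j$ for all $j\notin I\cup Z$ and all $I'$ with
$I\subset I'\subset I\cup Z$. If one sets $\sigma_j=\sigma^I_j$ for
$j\notin I\cup Z$, then $\partial_Iw$ vanishes identically in the variables
$\sigma_j$, $j\in Z$.
\end{quote}
Otherwise this polynomial would contain a monomial
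$\prod_{j\in Z'}\sigma_j$ of highest degree with a non-zero coefficient.
But this coefficient is $\ell_{I\cup Z'}(w)=0$.

A first consequence is that \emph{$w$ does not change under a continuous
deformation of $S$ through admissible functions, as long as no $x_j$
vanishes.} To see this, take a proper subset $I$ and let $Z$ consist of the
$j\notin I$ with $y^I_j=0$. Since no $x_j$ vanishes we have $y^I\ne0$, so
$I\cup Z$ is a proper subset too. The points $y^{I'}$ with
$I\subset I'\subset I\cup Z$ coincide, and (V) applies. A small deformation
can change $\sigma^I_j$ only for $j\in Z$, so it preserves the condition
$\ell_I(w)=0$. These conditions and the leading coefficient determine $w$.

We now define the multiple Fresnel function by
\begin{equation}\label{W}
W_H(x)=\frac1{2^n}\int\!d^ny\;w(\sign y)\,
\exp\Big\{\frac i2\,y\cdot Hy+i\,x\cdot y\Big\} \; ,
\end{equation}
where $w$ is formed from the stationary points of this quadratic phase. It
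is defined for matrices with non-zero principal minors and for $x_j\ne0$.
For $n=0$ we put $W=1$.

All error bounds follow from one estimate. \emph{Let $S$ be admissible, and
let $b$ be a smooth function which, together with each of its derivatives,
is $O(\jb y^{m})$ for a fixed $m$. Then for every multi-index $\beta$}
\begin{equation}\label{est}
\left|\int\!d^ny\;y^\beta\,b(y)\,e^{iS(y)}\,w(\sign y)\right|
\le C\prod_{j=1}^n\jb{x_j}^{-1-\beta_j} \; ,
\end{equation}
\emph{with $C$ independent of $x$.}

For the proof we write $\sign t=g(t)+h(t)$, where $g$ is smooth and equal
to $\sign t$ for $|t|\ge1$. Since $w$ is of degree at most one in each variable,
\begin{equation}\label{split}
w(\sign y)=\sum_I\;\prod_{j\in I}h(y_j)\;\,(\partial_Iw)(g(y)) \; .
\end{equation}
Consider one term, and denote the variables in $I$ by $y'$ and the others
by $y''$. The factors $h$ restrict $y'$ to $|y'|\le1$, and the last factor
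is a smooth function of $y''$ alone. We proceed in three steps.

First we show that the last factor vanishes in a large region around $y^I$
if $Y=|y^I|$ is large. Let $\epsilon=1/(2C_0)$. The $n$ intervals
$[\epsilon^{i+1}Y,\epsilon^iY)$, $i=0,\dots,n-1$, contain at most $n-1$ of
the numbers $|y^I_j|$, because they do not contain the largest. So one of
them, say $[\epsilon\eta,\eta)$, contains none. Let $Z$ consist of the
$j\notin I$ with $|y^I_j|<\epsilon\eta$. There is at least one index outside
$I\cup Z$, and all such indices satisfy
$|y^I_j|\ge\eta\ge\epsilon^{n-1}Y$. By (\ref{lip}), the points $y^{I'}$ with
$I\subset I'\subset I\cup Z$ lie within $\eta/2$ of $y^I$, so (V) applies.
If $\eta\ge2$ and $y''$ is within $\eta/2$ of its value at $y^I$, then
$g(y_j)=\sigma^I_j$ for all $j\notin I\cup Z$. Hence
$(\partial_Iw)(g(y))=0$ there.

Next we integrate over $y''$. Let $y''_*(y')$ be the stationary point at
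fixed $y'$, and let $\chi(y')$ be the value of $S$ there. This point stays
within a bounded distance of $y^I$. In the variable $z=y''-y''_*(y')$ the
gradient of $S-\chi$ is at least a constant times $|z|$, and the
$y'$-derivatives of $S-\chi$ are $O(\jb z)$. The amplitude and its
derivatives grow at most like fixed powers of $Y$ and $|z|$. For large $Y$
it vanishes where $|z|$ is less than a constant times $Y$. Every
integration by parts gains a factor $|z|^{-1}$. The integral over $y''$ is
therefore of the form $e^{i\chi(y')}B(y')$, where $B$ and all its
derivatives are $O(\jb Y^{-l})$ for every $l$. For bounded $Y$ this only
says that $B$ is bounded, which follows from the same integration by parts
outside $|z|\le1$.

Finally we integrate over $y'$. Here $\nabla\chi(0)=x^I$, with
$x^I_j=\partial_jS(y^I)$, and the higher derivatives of $\chi$ are bounded.
The non-linear part of $\chi$ can thus be absorbed into $B$. What remains
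is the Fourier transform, at $x^I$, of a smooth function multiplied by
$\prod_{j\in I}y_j^{\beta_j}h(y_j)$. In the variable $y_j$ the first
discontinuity occurs in the derivative of order $\beta_j$. Integrating by
parts $\beta_j+1$ times in each variable with $|x_j^I|\ge1$ gives the bound
\[
C_l\,\jb Y^{-l}\prod_{j\in I}\jb{x^I_j}^{-1-\beta_j} \; .
\]
Because $S''$ is bounded, $|x_j-x^I_j|\le CY$ for $j\in I$ and
$|x_j|\le CY$ for $j\notin I$. Replacing the last product by the right side
of (\ref{est}) therefore costs only a fixed power of $\jb Y$. This proves
(\ref{est}).

We draw three conclusions, using the abbreviations
\begin{equation}
{\cal E}(x)=\prod_j\jb{x_j}^{-1} \; ,\qquad \mu(x)=\min_j\jb{x_j} \; .
\end{equation}
The first is the uniform asymptotic formula. Let $\Phi$ be admissible, let
$A$ be a regular amplitude with compact support, and put $H=\Phi''(0)$ and
$x=\sqrt k\,\nabla\Phi(0)$. Then
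\begin{equation}\label{unif}
\Big(\frac{\sqrt k}2\Big)^{n}\int\!d^ny\;A(y)\,e^{ik\Phi(y)}\,w(\sign y)
=e^{ik\Phi(0)}\left[A(0)\,W_H(x)
+O\Big(\frac{{\cal E}(x)}{\sqrt k\,\mu(x)}\Big)\right] .
\end{equation}
Indeed, let $S(y)=k[\Phi(y/\sqrt k)-\Phi(0)]$ and let $S_2$ be its Taylor
polynomial of second order. By Taylor's formula,
\[
S-S_2=k^{-1/2}\sum_{|\beta|=3}y^\beta b_\beta(y) \; ,\qquad
A(y/\sqrt k)-A(0)=k^{-1/2}\sum_jy_jb_j(y) \; ,
\]
where the functions $b$ and their derivatives are bounded uniformly in $k$.
The phases $S_2+\tau(S-S_2)$, $0\le\tau\le1$, are admissible and have the
same $x$, hence the same $w$. The change of the amplitude and the
derivative with respect to $\tau$ are both bounded by (\ref{est}) with
$\beta\ne0$. This gives (\ref{unif}).

Second, interpolating in the same way between two matrices in ${\cal U}$, we find
\begin{equation}\label{varH}
|W_{\tilde H}(x)-W_H(x)|\le C\,{\cal E}(x)\sum_{j,l}
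\frac{|\tilde H_{jl}-H_{jl}|}{\jb{x_j}\jb{x_l}} \; .
\end{equation}

Third, the integral of the $y_j$-derivative of the integrand in (\ref{W})
vanishes. The step gives a term $2\delta(y_j)\,\partial w/\partial\sigma_j$,
and $\partial w/\partial\sigma_j$ satisfies the conditions that define $w$
on the subspace $y_j=0$. The term containing $(Hy)_j$ is bounded by
(\ref{est}). Thus
\begin{equation}\label{reduce}
W_H(x)=\frac i{x_j}\left[W_{H^{(j)}}(x^{(j)})
+O\Big(\frac{{\cal E}(x)}{\mu(x)}\Big)\right] ,
\end{equation}
where the superscript $(j)$ means that the index $j$ is deleted. In
particular $W_H(x)\sim\prod_j(i/x_j)$ if all $|x_j|$ are large. The function
${\cal E}$ is the envelope of $W_H$.

We close this section with explicit forms. For $n=1$ one has
$w=\sigma+\sign(xH)$ and
\begin{equation}\label{W1}
W_H(x)=\tau\sign(x)\,e^{i\pi\tau/4}\sqrt{\frac{2\pi}{|H|}}\;
K\Big(\frac{i^\kappa|x|}{\sqrt{2|H|}}\Big) \; ,\qquad
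K(z)=\tfrac12e^{-iz^2}\erfc(e^{-i\pi/4}z) \; ,
\end{equation}
where $\tau=\sign H=1-2\kappa$. For $n=2$, with $\tau_j=\sign(x_jH_{jj})$,
\begin{equation}\label{w2}
w=(\sigma_1+\tau_1)(\sigma_2+\tau_2)
-(\sigma_1^\emptyset+\tau_1)(\sigma_2^\emptyset+\tau_2) \; ,\qquad
\sigma^\emptyset=-\sign(H^{-1}x) \; .
\end{equation}
The first term is an integral over a quadrant. The second removes the free
stationary point if it lies in this quadrant, which can happen for
indefinite $H$.

If $H$ is positive definite and $\varepsilon_j=\sign x_j$, then
$w=\prod_j(\sigma_j+\varepsilon_j)$ for every $n$. For a proper subset $I$
we have $x\cdot y^I=-y^I\cdot Hy^I<0$. So $\sigma^I_j=-\varepsilon_j$ for
some $j\notin I$, and $\ell_I$ annihilates the product. A rotation of the
contour gives the rapidly convergent form
\begin{equation}\label{Wpos}
W_H(x)=e^{i\pi n/4}\prod_j\varepsilon_j\int_{[0,\infty)^n}\!d^nt\;
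\exp\Big\{-\frac12\sum_{j,l}\varepsilon_j\varepsilon_lH_{jl}t_jt_l
-e^{-i\pi/4}\sum_j|x_j|t_j\Big\} \; .
\end{equation}
In this case $W_H$ is, up to elementary factors, the complementary error
function of \cite{ABMP18,Naz18} at a complex argument. For a positive
definite quadratic phase, (\ref{decomp}) corresponds to the decomposition
given in \cite{Naz18}.

\section{Semiclassical contributions of multiply diffractive orbits}

For a billiard with Dirichlet boundary conditions the boundary integral
method \cite{BB72,TCA97,Sie99} gives the oscillating part of the density of
states as
\begin{equation}\label{bim}
\frac1\pi\frac d{dk}\Im\sum_{N=1}^\infty\frac1N\Tr\hat Q^N \; ,\qquad
\Tr\hat Q^N=(-2)^N\!\int\!d^Ns\,\prod_{i=1}^N
\partial_{\hat n_i}G_\alpha(\br_{i+1},\br_i) \; .
\end{equation}
Here $\br_i$ is the boundary point with arc length $s_i$, $\hat n_i$ is the
outward normal, and $\br_{N+1}=\br_1$. The contribution of an orbit, or of a
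group of neighbouring orbits, is the part of this integral that is selected
by a smooth cutoff around the reflection points. We consider orbits that
are reflected at smooth parts of the boundary, without glancing, and we do
not discuss the convergence of the sum over $N$.

An orbit $\gamma$ with $n\ge1$ scatterings has scattering angles
$\theta_1,\dots,\theta_n$ and consists of $n$ legs, the $j$-th of which
leads from scattering $j$ to scattering $j+1$. Let $L_j$ be the length of
this leg and $\phi_j$ the angle that it sweeps out around the flux line.
Let $\nu_j$ be the number of conjugate points plus twice the number of
reflections. The stability matrix $M^{(j)}$ is taken at unit speed, with
displacements measured to the right of the direction of motion. If
$M^{(j)}_{12}\ne0$, integration over the reflection points of the leg
gives \cite{SPS97,Sie99}
\begin{equation}\label{leg}
G_j=\frac{\exp\{ikL_j-i\pi\nu_j/2+i\alpha\phi_j-3\pi i/4\}}
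{\sqrt{8\pi k|M^{(j)}_{12}|}} \; ,
\end{equation}
with relative error $O(k^{-1})$. We associate with the orbit the symmetric
matrix $H$ defined by
\begin{equation}\label{H}
y\cdot Hy=\sum_{j=1}^n
\frac{M^{(j)}_{11}y_j^2-2y_jy_{j+1}+M^{(j)}_{22}y_{j+1}^2}{M^{(j)}_{12}} \; ,
\qquad y_{n+1}=y_1 \; .
\end{equation}
Each term is twice the quadratic generating function of a leg.

Now fix a position $\xi_0$ of the flux line and a closed reference orbit.
Every passage of this orbit through the flux line is counted as a
scattering, also if its angle is zero. We assume that
\begin{equation}\label{assume}
M^{(j)}_{12}\ne0\ \text{ for all legs, and all principal minors of $H$ are non-zero.}
\end{equation}
For $n=1$ this means $M_{12}\ne0$ and $\Tr M\ne2$. In a dispersing billiard
(\ref{assume}) always holds. There the four entries of $M^{(j)}$ have the
same sign, so every term in (\ref{H}) is a positive definite form in
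$(y_j,y_{j+1})$.

Let the flux line be at any position $\xi$ near $\xi_0$. For a chord of the
reference orbit that avoids the flux line we take the first term of
(\ref{exact}), and for a chord with a non-zero scattering angle the second.
For each of the $m$ chords with $\theta=0$ we take (\ref{rep}). The
localised integral is then a power of $k$ times
\begin{equation}\label{cluster}
\int\!d^Ns\,d^my\;A(s,y)\,e^{ik\Phi(s,y)}\prod_{j=1}^mf(y_j) \; ,
\end{equation}
where $A$ is regular. The derivative with respect to $k$ in (\ref{bim})
only replaces $A$ by another regular amplitude, which is $i\Phi A$ in
leading order.

If $y_j=0$, the phase of the chord is the length $r+r_0$ of the broken
path. If $y_j$ is stationary, it is the length $\rho$ of the straight path,
which passes the flux line on the side $\sign y_j$. The stationary point on
the subspace $\{y_j=0,\ j\in J\}$ is therefore the closed orbit $\gamma_J$
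that is scattered at the passages in $J$ and goes straight at the other
forward passages. So (\ref{cluster}) describes a cluster of $2^m$ orbits,
which coalesce at $\xi=\xi_0$.

We need the derivatives of the phase at $\gamma_J$. After the $y_j$ with
$j\notin J$ have been eliminated, the phase is
\[
{\cal L}(s)+\sum_{j\in J}\big[p_j(s)y_j+c_j(s)y_j^2\big] \; ,
\]
where ${\cal L}$ is the length of the broken path. Eliminating $s$ as well
leaves a function $\Phi_J$ of the $y_j$, $j\in J$, with
\begin{equation}\label{Htilde}
\Phi_J(0)=L_{\gamma_J} \; ,\qquad \partial_j\Phi_J(0)=p_j \; ,\qquad
\tilde H_{jl}\equiv\partial_j\partial_l\Phi_J(0)
=2c_j\delta_{jl}-\nabla p_j\cdot({\cal L}'')^{-1}\nabla p_l \; .
\end{equation}
To compare this with (\ref{H}), shift the end of the incoming leg and the
start of the outgoing leg by $y_j$, each perpendicular to its own
direction. To second order this adds
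$y_j\,\delta\theta_j(s)+\frac12(1/r+1/r_0)y_j^2$ to the length. Eliminating
$s$ now gives the generating functions of the legs. Hence $H_{jl}$ is given
by the last expression in (\ref{Htilde}), with $p_j$ replaced by $\theta_j$
and $2c_j$ by $1/r+1/r_0$. Since $\nabla p_j=\cos(\theta_j/2)\nabla\theta_j$
and $\rho=r+r_0+O(\theta_j^2)$, we obtain
\begin{equation}\label{HH}
\tilde H_{jl}=H_{jl}+O(\theta_j^2+\theta_l^2) \; ,\qquad j,l\in J \; .
\end{equation}

These eliminations are legitimate. When $J$ contains all $m$ passages,
${\cal L}''$ is invertible because the $M^{(j)}_{12}$ do not vanish. By
(\ref{HH}), the Hessian in $y$ at $\xi_0$ is then a principal block of the
matrix $H$ of the reference orbit. The Hessians and the matrices $H$ for
the other $J$ are obtained by taking Schur complements, and the principal
minors of a Schur complement are ratios of those of the original matrix. So
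they are non-zero at $\xi_0$. If the cutoffs are narrow and $\xi$ is close
to $\xi_0$, all Hessians lie in small convex neighbourhoods of their values
at $\xi_0$. The phases can then be continued to admissible functions
outside the support of the amplitude.

We can therefore insert (\ref{decomp}) into (\ref{cluster}). This divides
the integral exactly into one term for each orbit. In the term $J$ we
integrate over $s$ and over the $y_j$ with $j\notin J$ by ordinary
stationary phase. The factors $e^{i\pi\alpha\sigma^J_j}$ combine with
$e^{i\alpha\theta_j}$ from (\ref{rep}) into the magnetic phases
$e^{i\alpha\Delta_j}$ of the straight chords. If $\gamma_J$ has no
scattering, the result is the Gutzwiller term with its winding phase.

Otherwise the remaining integral has the form (\ref{unif}), with phase
$\Phi_J$ and $x_j=\sqrt k\,p_j$. By (\ref{azero}) and (\ref{leg}), its
amplitude at $y=0$ is the GTD product $\prod_jG_j{\cal D}(\theta_j)$, in
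which ${\cal D}(\theta_j)$ is replaced by $2ike^{i\theta_j/2}$ for $j\in J$.
Each $j\in J$ also carries a factor $i\sin\pi\alpha$ from (\ref{decomp})
and a factor $2/\sqrt k$ from (\ref{unif}). The product of the three
factors is $-4\sqrt k\sin\pi\alpha\,e^{i\theta_j/2}=-ix_j{\cal D}(\theta_j)$.
The term $J$ is thus approximated by
\begin{equation}\label{mixed}
\prod_{j}G_j{\cal D}(\theta_j)\;\prod_{j\in J}(-ix_j)\;\,W_{H_J}(x_J) \; .
\end{equation}
The first product runs over all scatterings of $\gamma_J$, and $H_J$ and
$x_J$ are the parts of its $H$ and $x$ with indices in $J$. We have
replaced $\tilde H$ by $H_J$. By (\ref{varH}), (\ref{HH}) and
$|\theta_j|/\jb{x_j}\le Ck^{-1/2}$, this causes an error no larger than
that in (\ref{unif}). For the scatterings outside $J$ the variable $x_j$ is
of order $\sqrt k$. By (\ref{reduce}) they can be included in $W$, again
within the same error.

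It remains to note that an orbit which is the $q$-fold repetition of a
primitive one appears $N/q$ times in $\Tr\hat Q^N$. With $L=\sum L_j$,
$\nu=\sum\nu_j$ and $\phi=\sum\phi_j$ we arrive at our main result. \emph{An
orbit $\gamma$ with $n$ scatterings contributes to the density of states}
\begin{equation}\label{final}
d_\gamma(k)=\frac L{\pi q}\,\Re\left[
e^{ikL-i\pi\nu/2+i\alpha\phi+i\pi n/4}\;W_H(x)
\prod_{j=1}^n\frac{\sqrt2\,\sin\pi\alpha\;e^{i\theta_j/2}}
{\sqrt{\pi|M^{(j)}_{12}|}}\right]+R_\gamma \; ,
\end{equation}
\emph{where $x_j=2\sqrt k\sin(\theta_j/2)$ and, with
$\theta_{\min}=\min_j|\theta_j|$,}
\begin{equation}\label{error}
|R_\gamma|\le\frac{C}{\sqrt k+k\,\theta_{\min}}\;
\prod_{j=1}^n\frac1{1+\sqrt k\,|\theta_j|} \; .
\end{equation}
\emph{Under assumption (\ref{assume}) the constant $C$ is independent of
$k\ge1$ and of the position of the flux line near $\xi_0$.} By compactness,
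one constant serves for any compact family of reference orbits that satisfy
(\ref{assume}). Since the reference orbit is arbitrary, all angles are
covered. If an angle $\theta_j$ is exactly zero, we fix the signs by adding
an infinitesimal generic linear term in $y$ to the phase. The bound is
uniform and so holds in this limit too. Formula (\ref{mixed}) requires only
the minors that belong to the nearly forward scatterings.

The product in (\ref{error}) is the envelope of the contribution itself.
An orbit with $l$ angles of order one and $n-l$ angles of order $k^{-1/2}$
thus contributes in order $k^{-l/2}$, with an error of order
$k^{-(l+1)/2}$. If all angles are of order one, (\ref{reduce}) turns
(\ref{final}) into the GTD result
$(L/\pi q)\Re\prod_jG_j{\cal D}(\theta_j)$, and the relative error is
$O(k^{-1})$.

For $n=1$ we have $H=(\Tr M-2)/M_{12}$, and (\ref{W1}) gives
\begin{equation}
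d_\gamma\approx\Re\left[
\frac{2i\tau L\sin\pi\alpha\,\sign\theta}{\pi\sqrt{|\Tr M-2|}}\,
e^{ikL-i\pi(\nu+\kappa)/2+i\alpha\phi+i\theta/2}\,
K\Big(i^\kappa\Big|\sin\frac\theta2\Big|
\sqrt{\frac{2k|M_{12}|}{|\Tr M-2|}}\Big)\right] .
\end{equation}
This is the simpler of the two versions of the uniform approximation in
\cite{Sie99}, for which (\ref{error}) now supplies an error bound.

The individual terms jump when an angle passes through zero, or when the
flux line crosses a straight chord. Their sum does not. As $\xi\to\xi_0$,
the variables $x_J$ of all orbits in the cluster tend to zero. We restore
in (\ref{mixed}) the Gaussian integrals over the variables outside $J$ and
read (\ref{decomp}) from right to left. The sum of the $2^m$ terms then
tends to
\begin{equation}\label{limit}
(2i\sqrt k)^m\prod_jG_j\prod_{\theta_j\ne0}{\cal D}(\theta_j)
\int\!d^my\;e^{i\,y\cdot H_fy/2}\prod_{j=1}^mf(y_j) \; ,
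\end{equation}
where all quantities refer to the reference orbit and $H_f$ is the block of
$H$ for its forward passages. The signs $\sigma^J_j$ have disappeared, so
the limit does not depend on how $\xi_0$ is approached. The sum of the
terms (\ref{mixed}) is therefore continuous, even when many passages are
crossed at the same instant. The sum of the terms (\ref{final}) is
continuous within the error (\ref{error}).

\section{A flux line near an unstable periodic orbit}

Simultaneous crossings always occur for the repetitions of a periodic
orbit. Consider a primitive periodic orbit of a dispersing billiard, with
length $L$ and stability matrix $M$, whose eigenvalues are $\Lambda$ and
$1/\Lambda$ with $|\Lambda|>1$. Suppose that it passes the flux line once
per period, at a signed distance $\delta=O(k^{-1/2})$. We take $\delta>0$
if the flux line lies on its left.

The $q$-th repetition belongs to a cluster with $m=q$, in which all $x_j$
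are bounded. For bounded $x$ the proof of (\ref{est}) uses no property of
$w$, so the estimate holds also with $\prod_jf(y_j)$ in place of $w$. We
may therefore replace the phase in (\ref{cluster}) by its quadratic
approximation at the periodic orbit, where $y_j=\delta+O(\delta^2)$. The
error is $O(k^{-1/2})$. The result is (\ref{limit}) with the centre of the
Gaussian shifted to $y_j=\sqrt k\,\delta$.

Since $H$ is positive definite, we can rotate $y=e^{i\pi/4}t$ in every
orthant. By (\ref{H}) the integrand then becomes a cyclic product of the kernels
\begin{equation}\label{mehler}
{\cal T}(t,t')=\frac1{\sqrt{2\pi|M_{12}|}}\exp\left\{
-\frac{\Tr M\,[(t-t_0)^2+(t'-t_0)^2]-4(t-t_0)(t'-t_0)}{4M_{12}}\right\} ,
\end{equation}
where $t_0=e^{-i\pi/4}\sqrt k\,\delta$. The whole cluster contributes to
$\sum_N\Tr\hat Q^N/N$ the amount
\begin{equation}\label{rep2}
\frac{z^q}q\,\Tr({\cal T}f)^q+O(k^{-1/2}) \; ,\qquad
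z=e^{ikL-i\pi\nu/2+i\alpha\phi} \; .
\end{equation}
Here $f$ acts by multiplication, and $\phi$ is the angle swept out in one
period apart from the passage itself.

The kernel (\ref{mehler}) is a Schwartz function, so ${\cal T}f$ is of
trace class. Summing the leading terms (\ref{rep2}) over $q$, we find that
the orbit and all its diffractive companions give the factor
\begin{equation}\label{det}
\det(1-z\,{\cal T}f)\qquad\text{in place of}\qquad
\prod_{l=0}^\infty\Big(1-\frac{z\,e^{\pm i\pi\alpha}}{|\Lambda|^{1/2}\Lambda^l}\Big)
\end{equation}
in the semiclassical zeta function $\exp\{-\sum_N\Tr\hat Q^N/N\}$. The
determinant is an entire function of $z$ and is continuous in $\delta$.
Operators of the same type, a Mehler kernel times a step, occur in the
persistence problem for a discretely sampled Ornstein--Uhlenbeck process
\cite{MBE01,EMB04}.

Let now $\delta=0$. The ratio $F_q$ of (\ref{rep2}) to the amplitude
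$z^q/(q\sqrt{|\Tr M^q-2|})$ is then the mean of $\prod_jf(t_j)$ for real
Gaussian variables with covariance $H^{-1}$. Two such variables with
correlation coefficient $\varrho$ have a sign correlation
$(2/\pi)\arcsin\varrho$. One finds $\varrho=2/\Tr M$ for $q=2$ and
$\varrho=1/(\Tr M-1)$ for $q=3$. Hence $F_1=\cos\pi\alpha$ and
\begin{align}
F_2&=\cos^2\pi\alpha-\frac2\pi\sin^2\pi\alpha\,\arcsin\frac2{\Tr M} \; ,
\notag\\
F_3&=\cos\pi\alpha\Big[\cos^2\pi\alpha
-\frac6\pi\sin^2\pi\alpha\,\arcsin\frac1{\Tr M-1}\Big] \; .
\end{align}
At $\alpha=1/2$ all odd repetitions disappear in leading order, while the
second one survives.

The zeros of the determinant are at $z=1/\lambda$, where $\lambda$ is an
eigenvalue of ${\cal T}f$. For $\delta=0$, Mehler's formula shows that
${\cal T}$ is self-adjoint with eigenvalues $|\Lambda|^{-1/2}\Lambda^{-l}$.
The eigenfunction for $l=0$ is an even Gaussian. The unitary operator $f$
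does not map it to a multiple of itself, so $|\lambda|<|\Lambda|^{-1/2}$ for
every $0<\alpha<1$.

For a quantitative bound, write ${\cal T}=|\Lambda|^{-1/2}(P+P')$, where $P$
projects onto the Gaussian and $\|P'\|=1/|\Lambda|$. We have
$PfP=\cos\pi\alpha\,P$, and $Pf(1-P)$ and $(1-P)fP$ have norm
$\sin\pi\alpha$. Therefore
\begin{equation}\label{gap}
|\lambda|^2\le\|{\cal T}f{\cal T}\|\le\frac1{|\Lambda|}
\Big(|\cos\pi\alpha|+\frac{\sin\pi\alpha}{|\Lambda|}+\frac1{\Lambda^2}\Big) \; .
\end{equation}
The leading zeros of the product in (\ref{det}) lie at
$\Im k=-\ln|\Lambda|/2L$. A flux line on the orbit moves all zeros below
this line. For $\alpha=1/2$, (\ref{gap}) gives
$\Im k\le-[\ln|\Lambda|-1/(2|\Lambda|)]/L$, so that for a strongly unstable
orbit the distance from the real axis is nearly doubled, at least. These
statements concern the semiclassical zeta function. The error in
(\ref{rep2}) has been bounded only for fixed $q$.

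\section{Conclusions}

The contribution of an isolated orbit with any number of scatterings on a
flux line is its GTD amplitude multiplied by one transition factor,
$W_H(x)\prod_j(-ix_j)$. This factor depends only on the scattering angles
and the stability matrices of the orbit itself. It does not in general
factorise into single-scattering terms, because nearly forward scatterings
are coupled through the off-diagonal elements of $H$. Conjugate points
change the form of the function, as (\ref{w2}) shows, but the recursion
(\ref{rec}) covers all cases that satisfy (\ref{assume}). The error bound
(\ref{error}) extends from the GTD regime to exact forward scattering.

Section 3 uses only that the integrand has a step in each variable. We
therefore expect it to apply also to multiple diffraction on corners and on
several flux lines, once a representation like (\ref{rep}) is available.

Two limitations remain. Orbits for which a minor belonging to forward
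scatterings vanishes need other comparison integrals, since a focus or a
bifurcation then coincides with the diffraction. Moreover, the constant in
(\ref{error}) depends on the orbit. An application to spectral statistics
would require control of this constant for orbits whose length grows with $k$.

\end{document}
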